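# Only semi-classical weights have Painlevé-type equations at a moving endpoint.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gap probabilities and recurrence coefficients of a semi-classical weight (one for which $w'/w$ is rational) satisfy Painlevé-type equations in the endpoints of the gaps, by results of Magnus and of Tracy and Widom. We prove the converse, for any measure having a smooth positive density on some interval. The equation is only assumed to be polynomial in the unknown and its derivatives, and to hold for all degrees $n$. Two gaps always suffice, and one gap suffices for rapidly decreasing weights. For instance, the one-gap probabilities of $\exp(-|x|^\alpha)$ on $\mathbb R$ satisfy such equations if and only if $\alpha$ is an even integer. For the Toda parameter the converse fails, even if Pearson difference equations are admitted: we construct a family of counterexamples of arbitrary rank on an elliptic curve.

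## 1. Introduction: which weights lead to differential equations?

Consider a positive measure $\mu$ on $\mathbb R$ with infinite support and finite moments. Its orthonormal polynomials $p_n(x)=\gamma_nx^n+\cdots$ obey
$$a_{n+1}p_{n+1}(x)=(x-b_n)p_n(x)-a_np_{n-1}(x).\tag{1}$$
Remove a finite union of intervals $J$ from the support. The coefficient $a_n$ becomes $a_n(J)$, and the $n\times n$ Hankel determinant of the moments is multiplied by
$$E_n(J)=\det\Big(\delta_{ij}-\int_Jp_ip_j\,d\mu\Big)_{0\le i,j<n}.\tag{2}$$
This is the probability that an $n\times n$ matrix of the unitary ensemble with weight $\mu$ has no eigenvalue in $J$.

Closed nonlinear equations for such quantities have come from several directions.

1. Laguerre [Lag] found linear differential equations for $p_n$, and nonlinear recurrences for $a_n,b_n$, when the weight is *semi-classical*. The recurrences reappeared as discrete Painlevé equations in quantum gravity [FIK].

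2. Magnus [Mag], following the monodromy approach of the Chudnovskys (see [Chu]), showed that $a_n,b_n$ satisfy Painlevé-type equations when the singular points of such a weight move. A large literature has followed, see [VA].

3. Tracy and Widom [TW], extending [JMMS], obtained closed systems for $E_n(J)$ from differentiation formulas with rational coefficients. Bertola, Eynard and Harnad [BEH] treated general semi-classical weights with hard edges.

All of this rests on the rationality of $w'/w$. Is that a limitation of the method, or do the equations really stop there? One could hope for equations of higher order, with transcendental coefficients or without a Lax pair, for $\exp(-|x|^3)$, $\exp(-\cosh x)$ or a sum of two Gaussians.

We show that they stop there (Theorem 2, Section 5). *If the gap probabilities, or the recurrence coefficients, satisfy any algebraic differential equation in a moving endpoint which is common to all $n$, for each value of one further parameter, then $\mu$ is semi-classical.* The further parameter may be another endpoint, or a coupling constant in the potential. So the mere existence of an equation forces an isomonodromic one, in the spirit of [ARS].

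The converse theorems we know of concern linear relations for the polynomials: second order equations [Ha], structure relations [BLN], and eigenvalue equations of arbitrary order [CaS]. See [KMR] for the fourth order problem, which is not treated here.

One idea is borrowed from parametrized Galois theory [Cas], [HS]: differential dependence among the solutions of a linear recurrence should produce a compatible linear differential system. That theory needs a difference field of coefficients, whereas our $a_n,b_n$ are arbitrary sequences. We replace it by a count of degrees (Section 3). This gives an approximate system, and the further parameter makes it exact (Section 4).

Section 7 shows that the Toda parameter behaves differently, and states what is left open.

## 2. Semi-classical measures and common differential equations.

We work with formal Laurent series in $1/z$. The degree of a series is its highest exponent, and $O(z^k)$ means degree at most $k$, entrywise for vectors and matrices. Let $f(z)=\sum\mu_kz^{-k-1}$ be the series of moments. It is not rational, since the support is infinite.

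Let $\varepsilon_n=\gamma_n^{-1}z^{-n-1}+\cdots$ be $fp_n$ minus its polynomial part. For $n\ge1$ put
$$Y_n=\begin{pmatrix}p_n&\varepsilon_n\\a_np_{n-1}&a_n\varepsilon_{n-1}\end{pmatrix}=T_nF,\qquad F=\begin{pmatrix}1&f\\0&1\end{pmatrix}.\tag{3}$$
Then $T_n\in SL_2(\mathbb C[z])$. We write $y_n$ for the first column of $Y_n$, which is also that of $T_n$. From (1) and $a_n=\gamma_{n-1}/\gamma_n$,
$$Y_{n+1}=\begin{pmatrix}(z-b_n)/a_{n+1}&-1/a_{n+1}\\a_{n+1}&0\end{pmatrix}Y_n,\qquad Y_n=\Psi_n\begin{pmatrix}\gamma_nz^n&0\\0&\gamma_n^{-1}z^{-n}\end{pmatrix},\tag{4}$$
where $\Psi_n=1+O(1/z)$. With $\sigma=\operatorname{diag}(1,-1)$, put
$$\Lambda_n=Y_n\sigma Y_n^{-1}=\Psi_n\sigma\Psi_n^{-1}.$$

**Definition.** The measure $\mu$ is *semi-classical* if it satisfies a Pearson equation $W\mu'=2V\mu$ in the sense of distributions, with polynomials $V$ and $W\ne0$.

This is equivalent to Laguerre's condition
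$$Wf'=2Vf+U,\qquad U\text{ a polynomial}.\tag{5}$$
Indeed, (5) says that all moments of the distribution $W\mu'-2V\mu$ vanish. This is a nontrivial recurrence $\sum_i(k\xi_i+\eta_i)\mu_{k+i}=0$, whence $|\mu_k|\le C^{k+1}k!$ and $\int e^{c|x|}d\mu<\infty$ for some $c>0$. The Fourier transform of $W\mu'-2V\mu$ is then analytic in a strip and has zero Taylor series, so it vanishes.

**Definition.** Smooth functions $G_1,G_2,\ldots$ on an interval have a *common equation*, of order $r$ and degree $d$, if for each $s$ in a dense subset there is a nonzero polynomial $P_s$ of degree at most $d$ with
$$P_s\big(G_n(s),G_n'(s),\ldots,G_n^{(r)}(s)\big)=0\qquad\text{for all }n.$$

Nothing is assumed about the dependence of $P_s$ on $s$. Finitely many exceptional $n$ do not matter, since each costs one more factor in $P_s$.

Equations which contain $n$, or any constants depending on $n$, are covered too. Suppose each $G_n$ satisfies a nontrivial equation of bounded order and degree, with coefficients in a fixed finite-dimensional space of analytic functions. Let $g_i$ be a basis of this space, and let $\pi_j$ be the differential monomials allowed. The functions $g_i\pi_j(G_n)$ are linearly dependent over $\mathbb C$, and the vanishing of their Wronskian is a common equation.

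## 3. From an algebraic differential relation to a linear differential system.

**Proposition.** *Suppose that every vector $y_n$ satisfies a nonzero polynomial relation in $z,y,y',\ldots,y^{(r)}$, with $r$ and the total degree bounded independently of $n$. Then there is an integer $D$ with the following property. For every $L$ there are $n\ge L$, a polynomial $W$ and a traceless polynomial matrix $B$, of degrees at most $D$ and not both zero, such that*
$$W\Lambda_n'-[B,\Lambda_n]=O(z^{-L}).\tag{6}$$

*Proof.* We may assume $r\ge1$. Write $\hat y=y(z+h)\bmod h^{r+1}$ for the jet of a vector or matrix $y$. Let $\mathcal P$ be the finite-dimensional space of polynomials of degree at most $d$ in the $2(r+1)$ coordinates of a vector jet, where $d$ bounds the degrees of the given relations.

A matrix $g(z)$ acts on $\mathcal P$, with scalars extended, by $(g^*P)(\hat y)=P(\hat g\hat y)$. It also acts on exterior powers, and $(g_1g_2)^*=g_2^*g_1^*$. If $g=O(1)$, then $g^*$ does not raise degrees in $z$.

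*Step 1: a space of relations which is transported by the recurrence.* Let $\mathcal R_n(e)$ be the $\mathbb C(z)$-span of those elements of $\mathcal P[z]$ which vanish at $\hat y_n$ and have degree at most $e$ in $z$. The integer $\liminf_n\dim\mathcal R_n(e)$ is nondecreasing in $e$ and bounded. So it has a constant value $\kappa\ge1$ for $e\ge e_0$.

Given $L$, choose $n>2L$ such that
$$\dim\mathcal R_n(e_0+dL)=\kappa,\qquad\dim\mathcal R_{n+j}(e_0)\ge\kappa\quad(|j|\le L).$$
By (4), $y_{n+j}=S_jy_n$ with $S_j\in SL_2(\mathbb C[z])$ of degree at most $|j|$. Hence $S_j^*$ maps $\mathcal R_{n+j}(e_0)$ injectively into $\mathcal R:=\mathcal R_n(e_0+dL)$. By dimension it is onto.

Let $\omega_j\in(\bigwedge^\kappa\mathcal P)[z]$ be the Plücker vector of $\mathcal R_{n+j}(e_0)$, taken with coprime coordinates. Its degree is at most $\kappa e_0$. Since $S_j^*$ is invertible over $\mathbb C[z]$, the coordinates of $S_j^*\omega_j$ are still coprime. Therefore $S_j^*\omega_j$ is a nonzero *constant* multiple of $\omega_0$.

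*Step 2: $\Lambda_n$ almost preserves this space.* By (4), $S_j\Psi_n=\Psi_{n+j}\Delta_j$, where $\Delta_j=\operatorname{diag}(c_jz^j,c_j^{-1}z^{-j})$ with constants $c_j$. Thus
$$\eta:=\Psi_n^*\omega_0=\mathrm{const}\cdot\Delta_j^*\Psi_{n+j}^*\omega_j.$$
Give a monomial of $\mathcal P$ the weight equal to its degree in the first component of $\hat y$ minus its degree in the second. Extend weights additively to $\bigwedge^\kappa\mathcal P$.

The map $\Delta_j^*$ preserves weights, and adds at most $jk$ to the degree of a vector of weight $k$. So the component of $\eta$ of weight $k$ is $O(z^{\kappa e_0+jk})$ for every $|j|\le L$. Taking $j=\pm L$, we see that all components of nonzero weight are $O(z^{\kappa e_0-L})$.

The Lie algebra
$$\mathfrak g=\mathfrak{sl}_2\big(\mathbb C(z)[h]/h^{r+1}\big)$$
acts on polynomials through the vector fields $\hat y\mapsto\xi\hat y$, and hence on their exterior powers. The element $\sigma$ acts as multiplication by the weight, so $\sigma\cdot\eta=O(z^{\kappa e_0-L})$. Conjugating by $\Psi_n$ gives
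$$\hat\Lambda_n\cdot\omega_0=O(z^{\kappa e_0-L}).\tag{7}$$

*Step 3: the annihilator of $\omega_0$.* Let $\mathfrak h=\{\xi\in\mathfrak g:\xi\cdot\omega_0=0\}$. This subalgebra preserves $\mathcal R$.

It is a proper subalgebra. The vector fields of $\mathfrak g$ span the tangent space at $\hat y_n$, because $y_n\ne0$. If they all preserved $\mathcal R$, the elements of $\mathcal R$ would vanish to infinite order at $\hat y_n$, and $\mathcal R$ would be zero.

From now on $C$ denotes positive integers independent of $L$. The matrix of the map $\xi\mapsto\xi\cdot\omega_0$ has size and degree at most $C$, and the linear forms vanishing on $\mathfrak h$ are the combinations of its rows. The forms used below, and their expressions as such combinations, are found by solving linear systems of bounded size and degree. By Cramer's rule they involve only rational functions with numerators and denominators of degree at most $C$. By (7), each of these forms takes a value $O(z^{C-L})$ at $\hat\Lambda_n$.

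Write $\xi=\xi_0+\xi_1h+\cdots$, and let $\mathfrak h_0$ be the image of $\mathfrak h$ modulo $h$. There are three cases.

(a) $\dim\mathfrak h_0\le1$. There is a traceless polynomial matrix $B\ne0$ with $[B,\xi_0]=0$ on $\mathfrak h$. Hence $[B,\Lambda_n]=O(z^{C-L})$.

(b) $\dim\mathfrak h_0=2$. Then $\mathfrak h_0$ is a Borel subalgebra, defined by $\operatorname{tr}(N\xi_0)=0$ with a nilpotent polynomial matrix $N\ne0$. Write
$$\Psi_n^{-1}N\Psi_n=\begin{pmatrix}\alpha&\beta\\\theta&-\alpha\end{pmatrix}=O(z^C).$$
We have $2\alpha=\operatorname{tr}(N\Lambda_n)=O(z^{C-L})$ and $\beta\theta=-\alpha^2$. So one of $\beta,\theta$ is $O(z^{C-L})$.

Conjugation by $\Delta_j$ multiplies $\beta$ and $\theta$ by constant multiples of $z^{2j}$ and $z^{-2j}$. For $L>3C$ and one of the values $j=\pm C$, the nonzero polynomial matrix $S_jNS_j^{-1}$ would have negative degree. So this case does not occur for large $L$.

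(c) $\mathfrak h_0=\mathfrak{sl}_2$. The image of $\mathfrak h$ modulo $h^2$ meets $h\,\mathfrak{sl}_2$ in $h$ times an ideal of $\mathfrak{sl}_2$. If this ideal were the whole algebra, repeated brackets would give $\mathfrak h=\mathfrak g$. So the ideal is zero, and the image is the graph of a derivation of $\mathfrak{sl}_2$, which is inner.

After clearing denominators, $W\xi_1=[B,\xi_0]$ on $\mathfrak h$, with $W\ne0$. Hence $W\Lambda_n'-[B,\Lambda_n]=O(z^{C-L})$.

Replacing $L$ by a larger number gives (6). ∎

## 4. Deformations and the Pearson equation.

Now let the measure be $\nu_\tau$, where $\tau$ runs over an open interval. A dot denotes $\partial/\partial\tau$. We consider two kinds of families.

* A *cut*: $\dot\nu_\tau=\pm w(\tau)\delta_\tau$, with $w$ smooth and positive. Put $q=0$.
* A *tilt*: $\nu_\tau=e^{\tau q(x)}\mu$, with $q$ a nonconstant real polynomial and all moments finite.

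In both cases the series of moments satisfies
$$\dot f=qf+\rho,\tag{8}$$
where $\rho=\pm w(\tau)/(z-\tau)$ for a cut, and $\rho$ is a polynomial in $z$ for a tilt.

Dropping the index $n$, put
$$H=\dot YY^{-1}+\tfrac12q\Lambda=\dot TT^{-1}+TH_0T^{-1},\qquad H_0=\begin{pmatrix}q/2&\rho\\0&-q/2\end{pmatrix}.\tag{9}$$
By (4), $\dot YY^{-1}=O(1)$. So $(z-\tau)H$ is a traceless polynomial matrix of degree bounded independently of $n$. Moreover
$$\dot\Lambda=[H,\Lambda].$$

A *rational family* will mean a quotient of polynomials in $z$ whose coefficients are smooth on some subinterval, the leading coefficient of the denominator being nowhere zero. We need two remarks.

(i) For a tilt, a Laurent series $u$ of bounded degree with smooth coefficients and $\dot u=\pm qu$ is zero. This follows by comparing highest powers of $z$.

(ii) *No rational family $g$ satisfies $\dot g=qg+\rho$.* For a tilt, (i) would give $g=f$, which is not rational. For a cut, we would have $g(\tau_2)-g(\tau_1)=\pm\int_{\tau_1}^{\tau_2}w(x)\,dx/(z-x)$, which is not rational because it jumps across $(\tau_1,\tau_2)$.

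**Theorem 1.** *Let $\nu_\tau$ be a cut or a tilt. If the hypothesis of the Proposition holds for each $\nu_\tau$, then $\nu_\tau$ is semi-classical for a dense set of $\tau$.*

*Proof.* For fixed $D,L,n$, the values of $\tau$ for which (6) has a nonzero solution $(W,B)$ of degree at most $D$ form a closed set. Its boundary is nowhere dense. By Baire's theorem, the points $\tau_0$ lying on none of these countably many boundaries are dense. Fix one of them.

The Proposition gives $D$, and arbitrarily large $L$ and $n\ge L$, such that (6) is solvable at $\tau_0$, hence in a neighbourhood of $\tau_0$. Every such neighbourhood contains an interval on which the linear system (6) has constant rank, and so has a smooth nonzero solution $(W,B)$.

We work on such an interval, shrinking it when needed. Constants $C$ now depend only on $D$ and $q$, and $L$ is large compared with them.

*Step 1: no smooth family of nonzero traceless polynomial matrices $\Phi$ of degree at most $C$ satisfies $[\Phi,\Lambda]=O(z^{C-L})$.*

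Suppose one does. Differentiation shows that $\Phi_1=(z-\tau)(\dot\Phi-[H,\Phi])$ satisfies the same estimates, with a larger $C$. After conjugation by $\Psi$, both matrices are diagonal up to $O(z^{C-L})$. So the polynomial matrix $[\Phi,\Phi_1]$ vanishes.

Commuting traceless $2\times2$ matrices are proportional, hence $\dot\Phi=[H,\Phi]+c\Phi$ with a scalar $c(z,\tau)$. Write
$$T^{-1}\Phi T=\begin{pmatrix}\alpha&\beta\\\theta&-\alpha\end{pmatrix}.$$
Then (9) gives $\dot\alpha=\rho\theta+c\alpha$ and $\dot\theta=(c-q)\theta$. Here
$$\theta=\Phi_{21}p_n^2-2a_n\Phi_{11}p_np_{n-1}-a_n^2\Phi_{12}p_{n-1}^2.$$
This is not zero, because $p_n$ and $p_{n-1}$ are coprime and have degrees larger than that of $\Phi$. So $g=\alpha/\theta$ satisfies $\dot g=qg+\rho$, contrary to (ii).

*Step 2: the compatibility condition holds exactly.* By Step 1, $W$ does not vanish identically, so we may assume $W\ne0$ for each $\tau$. Put $M=B/W$, and let $\Xi$ be the left side of (6). From $\dot\Lambda=[H,\Lambda]$ we compute
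$$W(\dot\Xi-[H,\Xi])-\dot W\Xi=-\big[W^2(\dot M-H'-[H,M]),\Lambda\big].$$
Apply Step 1 to the polynomial matrix $\Phi=(z-\tau)^2W^2(\dot M-H'-[H,M])$. It must vanish, that is,
$$\dot M=H'+[H,M].\tag{10}$$

*Step 3: return to the index $0$.* Put
$$M_0=T^{-1}(MT-T')=\begin{pmatrix}\alpha&\beta\\\theta&-\alpha\end{pmatrix},$$
with new rational families $\alpha,\beta,\theta$. By (9) and (10), $\dot M_0=H_0'+[H_0,M_0]$. Thus
$$\dot\theta=-q\theta,\qquad\dot\alpha=q'/2+\rho\theta.$$
For a tilt, $\theta=0$ by (i). For a cut, $\theta$ is independent of $\tau$, and if it were nonzero then $\alpha/\theta$ would contradict (ii). So $\theta=0$ in both cases.

Now $V=W\alpha$ and $U=W\beta$ are polynomials, and
$$Y^{-1}(WY'-BY)=WF^{-1}(F'-M_0F)=\begin{pmatrix}-V&Wf'-2Vf-U\\0&V\end{pmatrix}.$$
By (4), the diagonal entries on the left are $O(z^D)$, and the upper right entry is $O(z^{D-2n})$. Hence $W,V,U$ have degrees at most $D$, and
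$$Wf'-2Vf-U=O(z^{D-2n}).\tag{11}$$

*Step 4: passage to the limit.* The linear system (11) has a nonzero solution $(W,V,U)$ at points arbitrarily near $\tau_0$, hence at $\tau_0$. There its solution spaces decrease with $n$ inside a fixed finite-dimensional space, and they are nonzero for arbitrarily large $n$. So their intersection contains a nonzero solution of (5). Finally $W\ne0$, as $f$ is not rational. ∎

## 5. Gap probabilities and recurrence coefficients.

Say that a measure has a *regular tail* if, on some half-line $(x_0,\infty)$, it has a positive $C^\infty$ density which is $O(x^{-k})$ for every $k$ and whose derivatives are all bounded near $+\infty$.

**Theorem 2.** *Let $\mu$ have a positive $C^\infty$ density $w$ on an open interval $I$. Let $G_n(J)$ denote either $E_n(J)$ for all $n$, or $a_n(J)^2$ for all $n$.*

(A) *Two gaps. Fix $c\in I$, and an interval $I_0$ with compact closure in $I\cap(-\infty,c)$. Then $\mu$ is semi-classical if and only if, for each $\tau>c$ in $I$ and all small $\ell>0$, the functions*
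$$s\mapsto G_n\big((s,s+\ell)\cup(c,\tau)\big)$$
*have a common equation on $I_0$, with order and degree bounded as $\ell\to0$.*

(B) *One gap. Suppose that $I=(x_0,\infty)$ and that the tail is regular. Then $\mu$ is semi-classical if and only if, for each $\tau\in I$, the functions $s\mapsto G_n((\tau,s))$ have a common equation for large $s$.*

(C) *Largest eigenvalue. Let $q$ be a nonconstant real polynomial such that $e^{\tau q}\mu$ has finite moments and a regular tail for $\tau$ in an open interval. Then $\mu$ is semi-classical if and only if, for each such $\tau$, the functions $s\mapsto G_n((s,\infty))$ formed with $e^{\tau q}\mu$ have a common equation for large $s$.*

Outside $I$ the measure is arbitrary, and no analyticity is assumed anywhere.

*Proof.* The "only if" parts are the known theory [Mag], [TW], [BEH]. We recall the reason.

The measure with $J$ removed satisfies (5), with $W$ vanishing at the endpoints of $J$. The matrix $M=Y'Y^{-1}+(V/W)\Lambda$ is then rational, with denominator $W$ and numerator of degree bounded in $n$. Let $R_i$ be its residues at the moving endpoints $s_i$. For all but finitely many $s$,
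$$\partial_sY\,Y^{-1}=\sum_i\Big(\tfrac12(R_i)_{12}\,\sigma-\frac{R_i}{z-s_i}\Big),$$
$$\partial_s\log E_n=\tfrac12\sum_i\operatorname*{Res}_{z=s_i}\operatorname{tr}M^2,\qquad\partial_sa_n^2=-\sum_i\big(a_n^2(R_i)_{12}+(R_i)_{21}\big).$$
With the compatibility condition, this gives a closed first order rational system for $E_n$, $a_n^2$ and the coefficients of $WM$. The system does not depend on $n$, and elimination yields a common equation.

For the converse, fix $\tau$. Let $\nu_\tau$ be $\mu$ with $(c,\tau)$ removed in case (A), $\mu$ with $(\tau,\infty)$ removed in case (B), and $e^{\tau q}\mu$ in case (C). These families are two cuts and a tilt. We shall verify the hypothesis of the Proposition for $\nu_\tau$, to which $p_n,a_n,y_n$ now refer.

Under a small change $\delta\nu$ of the measure, $\delta\log G_n=\int Q_n\,\delta\nu$ to first order, where
$$Q_n=a_n(p_n'p_{n-1}-p_np_{n-1}')\quad\text{for }E_n,\qquad Q_n=p_n^2-p_{n-1}^2\quad\text{for }a_n^2.\tag{12}$$
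The first formula follows from (2) and the Christoffel–Darboux identity. The second follows from the first, since $a_n^2=Z_{n+1}Z_{n-1}/Z_n^2$ in terms of the Hankel determinants $Z_n$.

*Step 1: removing the coefficients of the equation.* Let $\pi_1,\ldots,\pi_N$ be all differential monomials of order at most $r$ and degree at most $d$. Put
$$\Omega(X_1,\ldots,X_N)=\det\big(\pi_i(X_k)\big).$$
This is a nonzero differential polynomial with constant coefficients. By the common equation and continuity, it vanishes on every $N$-tuple $(G_{n_1},\ldots,G_{n_N})$.

*Step 2: linearizing.* We construct a differential ring over $\mathbb C(s)$, elements $v$ and $u_n$ of this ring, and a differential ideal $\mathfrak a$ containing no power of $v$, with the following property.

> (∗) For each $N$-tuple of indices there is a nonzero differential polynomial $\Omega^0$ with complex coefficients, of order at most $r$ and degree at most $Nd$, such that $\Omega^0(u_{n_1},\ldots,u_{n_N})\in\mathfrak a$.

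In case (A), take the ring $\mathbb C(s)[v,v',\ldots]$ and $u_n=Q_n(s)v$. Let $\mathfrak a$ consist of the elements which vanish on $I_0$ for $v=w$. It contains no power of $v$, since $w>0$.

We have $G_n=g_n(1-\ell X_{n,\ell})$, with constants $g_n>0$ and with $X_{n,\ell}\to Q_nw$ in $C^\infty$ as $\ell\to0$. Normalize the coefficients of the polynomial
$$\Omega\big(g_{n_1}(1-\ell X_1),\ldots,g_{n_N}(1-\ell X_N)\big)$$
to have norm one. A subsequential limit as $\ell\to0$ is the required $\Omega^0$.

In cases (B) and (C), take the ring
$$\mathbb C(s)[m_0,m_1,\ldots;v,v',\ldots],\qquad m_k'=-s^kv.$$
Grade it by giving every $m_k$ and every $v^{(k)}$ degree one. The derivation preserves the grading. Call an element an *identity* if it vanishes for large $s$ under the substitution
$$v=w(s),\qquad m_k=\int_s^\infty x^kw(x)\,dx.$$
In case (C), $w$ stands here for the density of $\nu_\tau$. The lowest homogeneous parts of identities span a differential ideal $\mathfrak a$.

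If $Q_n=\sum c_kx^k$, put $u_n=\sum c_km_k$, so that $u_n'=-Q_nv$. Each $G_n$ is a rational function of finitely many $m_k$, regular at the origin, of the form
$$G_n=g_n(1\pm u_n)+\text{terms of degree}\ge2,\qquad g_n>0.$$
Let $\Omega^0$ be the lowest homogeneous part of $\Omega(g_{n_1}(1\pm X_1),\ldots,g_{n_N}(1\pm X_N))$. After clearing denominators in Step 1, we see that $\Omega^0(u_{n_1},\ldots,u_{n_N})$ is either zero or the lowest part of an identity. This gives (∗).

We must still show that no power of $v$ lies in $\mathfrak a$. Let $w^*(s)=\sup_{x\ge s}w(x)$. On $[s,\infty)$ we have the Landau–Kolmogorov inequality
$$\|w^{(k)}\|_\infty\le C_{k,K}\|w\|_\infty^{1-k/K}\|w^{(K)}\|_\infty^{k/K}.$$
Together with $w\le (w^*(s))^{1-\epsilon}w^\epsilon$ on $[s,\infty)$, it shows that every $w^{(k)}(s)$ and every $m_k(s)$ is $O(w^*(s)^{1-\epsilon})$, for each $\epsilon>0$.

An identity with lowest part $v^j$ would therefore give $w(s)^j=O\big(s^Cw^*(s)^{j+1/2}\big)$. This fails at the arbitrarily large points where $w(s)=w^*(s)$, because $w^*$ decreases faster than any power.

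*Step 3: one equation for all $Q_n$.* We use the following basic fact of differential algebra in characteristic zero [Kap]. The radical of a differential ideal is an intersection of prime differential ideals. In a ring of differential polynomials over a field, finitely many primes suffice (Ritt–Raudenbush).

Choose a prime differential ideal containing $\mathfrak a$ but not $v$. Let $\mathcal K\supset\mathbb C(s)$ be the fraction field of the quotient. Call a subset of $\mathcal K$ or $\mathcal K^N$ *thin* if some nonzero differential polynomial over $\mathcal K$ vanishes on it.

By (∗), the Wronskian of all monomials of order at most $r$ and degree at most $Nd$ vanishes on $\{u_n\}^N$. So this set is thin.

It follows by induction on $N$ that $\{u_n\}$ is thin. Indeed, substitute elements $u_n$ for the first $N-1$ unknowns. Either some substitution leaves a nonzero polynomial in the last unknown, or a nonzero coefficient vanishes on $\{u_n\}^{N-1}$.

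The set $\{u_n'\}$ is then thin too. An equation for $\{u_n\}$ has finitely many prime components. The generic zero of each is differentially algebraic over $\mathcal K$, and so is its derivative. The product of the equations satisfied by these derivatives vanishes on $\{u_n'\}$.

In all three cases $\{Q_nv\}$ is therefore thin, and so is $\{Q_n\}$, because $v\ne0$. Expand the coefficients of its equation in a basis of $\mathcal K$ over $\mathbb C(s)$. As $Q_n\in\mathbb C[s]$, we obtain a nonzero differential polynomial over $\mathbb C[s]$ which annihilates every $Q_n$.

By (12), $Q_n$ is a nonconstant differential polynomial, of order at most one and degree two, in the components of $y_n$. Substituting it gives a nonzero relation of bounded order and degree for $y_n$. This is the hypothesis of the Proposition.

*Step 4: return to $\mu$.* By Theorem 1, $\nu_\tau$ is semi-classical for a dense set of $\tau$. In case (C), so is $\mu=e^{-\tau q}\nu_\tau$.

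In cases (A) and (B), $w'/w=2V/W$ on the part of $I$ which has not been removed. This rational function does not depend on $\tau$, since any two of these parts share an interval. Letting $\tau\to c$ in (A), or $\tau\to\infty$ in (B), we get $w'/w=2V/W$ on all of $I$.

Now fix one $\tau$ in the dense set. Multiply $W$ and $V$ by a polynomial vanishing at the finite endpoints of the removed interval. Then both $\nu_\tau$ and the removed piece satisfy the resulting Pearson equation, and so does their sum $\mu$. ∎

## 6. Example 1. $\exp(-|x|^\alpha)$ on $\mathbb R$, and other familiar weights.

Freud's weight has a regular tail for every $\alpha>0$. Its logarithmic derivative is one and the same rational function on both half-lines exactly when $\alpha$ is an even integer. By (B), these are the only exponents for which the gap probabilities $E_n((\tau,s))$ have a common equation in $s$ for every $\tau>0$.

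The case $\alpha=1$ shows that the obstruction is global, and that it concerns the whole sequence. The weight coincides with Laguerre's near the gap, and each $E_n$ is an elementary function. Still, no bound on order and degree serves all $n$.

The same conclusion holds for $\exp(-\cosh x)$, for the sum of two Gaussians $e^{-x^2}\cosh x$, and for the Macdonald weight $K_0(2\sqrt x)$ on $(0,\infty)$. It also holds for the Meixner–Pollaczek weight $1/\cosh x$, although its undeformed recurrence coefficients are explicit. On a bounded interval, (A) excludes in the same way a weight as simple as $1+\sqrt x$ on $(0,1)$.

## 7. Example 2. Beyond Pearson: $\sum_jc_j/\cosh(k-x_j)$ on $\mathbb Z$.

The other standard independent variable is the Toda time $t$ in $e^{tx}d\mu(x)$. For every $\mu$,
$$\frac{da_n^2}{dt}=a_n^2(b_n-b_{n-1}),\qquad\frac{db_n}{dt}=a_{n+1}^2-a_n^2.\tag{13}$$
In this variable, weights satisfying a Pearson *difference* equation also give Painlevé-type equations [VA]. One might expect a converse once these are admitted. There is, however, a further family.

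**Theorem 3.** *Suppose that $\varphi(t)=\int e^{tx}d\mu(x)$ converges on an open interval and extends meromorphically to $\mathbb C$. Suppose that its poles are simple and lie in a coset $t_0+\Gamma$ of a lattice $\Gamma$, and that the $\Gamma$-translates of $\varphi$ span a space $\mathcal E$ of finite dimension $m$. Then the coefficients $a_n(t)^2$ of $e^{tx}\mu$ have a common equation, of order bounded in terms of $m$.*

For $m=1$ this is the case of the explicit elliptic solutions of Zhedanov [Zh], which generalize the Stieltjes–Carlitz polynomials. For general $m$ we count zeros of a Wronskian, as in the monodromy method of [Chu], but in the Laplace variable.

*Proof.* Fix $t$ in the interval, with $t\notin t_0+\Gamma$, and let $p_n,\varepsilon_n$ belong to $e^{tx}\mu$. Write
$$\varepsilon_n=\gamma_n^{-1}z^{-n-1}\sum_{k\ge0}e_{n,k}z^{-k},\qquad e_{n,0}=1.$$
By orthogonality, $\psi_n=p_n(d/du)\varphi(u)$ has the expansion
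$$\psi_n(t+u)=\gamma_n^{-1}\sum_{k\ge0}e_{n,k}\frac{u^{n+k}}{(n+k)!}.\tag{14}$$

The space $\mathcal S=p_n(d/du)\mathcal E$ contains $\psi_n$, is invariant under $\Gamma$, and has dimension $m'\le m$. It has a basis in which all elements but one are regular at $t_0$, and the remaining one has a pole of order at most $n+1$. So its Wronskian has a pole of order at most $n+m'$ at $t_0$, and no other pole modulo $\Gamma$. By (14), it vanishes at $t$ to order at least $n-m'+1$.

Translation by $\Gamma$ multiplies the Wronskian by constants. It therefore has as many zeros as poles on $\mathbb C/\Gamma$, which leaves at most $2m-1$ further zeros.

The monic linear equation with solution space $\mathcal S$ thus has elliptic coefficients and at most $2m+1$ singular points modulo $\Gamma$. It is Fuchsian, since its solutions are meromorphic. Hence each coefficient has at most $m(2m+1)$ poles, counted with multiplicity.

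After translation by $t$, each coefficient is therefore a quotient of two elliptic functions having only a pole of bounded order at $0$. Fix the orders of these poles, which involves finitely many choices. The Laurent coefficients of the equation at $0$ are then regular functions on an algebraic parameter set, whose dimension is bounded in terms of $m$.

Regard $n$ as one more parameter. The Frobenius recursion determines each $e_{n,k}$ from the preceding ones, except for the at most $m$ values of $k$ for which $n+k$ is a root of the indicial polynomial. Consequently there is $C=C(m)$ such that, for each $K$, all vectors $(e_{n,1},\ldots,e_{n,K})$, with $n$ and $t$ arbitrary, lie in an algebraic set of dimension at most $C$.

The continued fraction
$$\frac{\sum_ke_{n+1,k}z^{-k}}{z\sum_ke_{n,k}z^{-k}}=\cfrac1{z-b_{n+1}-\cfrac{a_{n+2}^2}{z-b_{n+2}-\cdots}}$$
expresses $b_{n+1},a_{n+2}^2,b_{n+2},\ldots$ as fixed rational functions of the $e_{n,k}$ and $e_{n+1,k}$. Their denominators are products of Hankel determinants, which do not vanish.

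By (13), the function $a_{n+r+2}^2$ and its first $r$ derivatives are fixed polynomials in these recurrence coefficients. For $r=2C$, these $r+1$ numbers lie in an algebraic set of dimension at most $2C$, hence on a hypersurface independent of $n$ and $t$. This gives a common equation. ∎

For an explicit family, put at the integers $k$ the masses
$$w(k)=\sum_{j=1}^m\frac{c_j}{\cosh(k-x_j)},\qquad c_j>0,\quad x_j\text{ real and distinct}.$$
For one term $1/\cosh(k-x)$, let $\varphi_+$ and $\varphi_-$ be the parts $k\ge0$ and $k<0$ of the series for $\varphi$. They converge for $\operatorname{Re}t<1$ and $\operatorname{Re}t>-1$ respectively, and
$$e^{-x}\varphi_\pm(t+1)+e^x\varphi_\pm(t-1)=\pm\frac2{1-e^t}.$$
So their sum is meromorphic and $2\pi i$-periodic, and it is multiplied by $-e^{2x}$ under $t\mapsto t+2$. Its poles are simple and lie in $1+\Gamma$, where $\Gamma=2\mathbb Z+2\pi i\mathbb Z$. Theorem 3 therefore applies to $w$.

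The residue of $\varphi$ at $t=2l+1$ is $2(-1)^{l+1}\sum_jc_je^{(2l+1)x_j}$, which is never zero. A Pearson equation with polynomial coefficients in $k$, differential or difference, would give a linear differential equation for $\varphi$ with coefficients polynomial in $t$ or in $e^t$. The poles would then lie on finitely many vertical lines. So $w$ satisfies no such equation.

Two questions are not settled here. We do not know whether the parameter $\tau$ can be dropped from Theorem 2(C), so that the largest eigenvalue of a single weight would suffice. Nor do we know whether further families have common equations in the Toda time.
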